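\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath, amsthm, amssymb, enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\DeclareMathOperator{\PG}{PG}
\newcommand{\one}{\mathbf{1}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}

\title{\textbf{The Erd\H{o}s--R\'enyi problem on sparse graphs of diameter two}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F(n,k)$ be the least number of edges in a graph of order $n$ with diameter at most two and maximum degree at most $k$. Erd\H{o}s and R\'enyi (1962) found the asymptotics of $F(n,k)$ when $k/\sqrt n$ tends to $1$ or to infinity. We solve the intermediate case: for every $c>1$ and $k\sim c\sqrt n$, we determine the limit of $F(n,k)/n^{3/2}$. It equals $\frac12$, the value given by polarity graphs, exactly when $c\le 2\cos(2\pi/9)$. It has three further phases, the last being $\frac1c-\frac1{2c^3}$ for $c\ge\sqrt3$.

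The lower bound follows from inequalities between numbers of walks. For the upper bound we build finite graphs with two kinds of vertices and take their Kronecker products with polarity graphs, as Kumar, Mohar and Pragada did for the edge version of the degree-diameter problem.
\end{abstract}

\section{Introduction}

For positive integers $n$ and $k$, let $F(n,k)$ denote the minimum size of a simple graph $G$ of order $n$ with diameter at most two and maximum degree $\Delta(G)\le k$. Such a graph exists only if $n\le k^2+1$, so the range of interest starts at $k\approx\sqrt n$. We write $[s]=\{1,\dots,s\}$.

\subsection{Graphs of diameter two with few edges}

The problem of determining $F(n,k)$ goes back to Erd\H{o}s and R\'enyi \cite{ER}, who introduced the polarity graph of a projective plane in order to study it. Erd\H{o}s, R\'enyi and S\'os \cite{ERS} took it up again and described it as the design of a smallest flight network between airports of limited capacity. (These papers ask for maximum degree exactly $k$. Adding at most $k$ edges at one vertex of our constructions shows that this does not affect the results below.) The basic estimates are the following.

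\begin{theorem}[Erd\H{o}s--R\'enyi \cite{ER}]\label{thm:ER}
We have
\[
F(n,k)\ge \frac{n(n-1)}{2k},\qquad\text{and}\qquad F(n,k)\ge\frac{n(n-1)}{k+8n/k}\quad\text{if } k^2>8n.
\]
\end{theorem}

Erd\H{o}s and R\'enyi gave constructions showing that the first bound is asymptotically best possible for $k^2/n\to1$, and the second for $k^2/n\to\infty$. Later work has concentrated on degrees linear in $n$. In particular, Pach and Sur\'anyi \cite{PS} proved that $F(n,\lfloor pn\rfloor)/n$ converges for all $p$ outside a sequence tending to $0$, and that the limit can be found by linear programming. See \cite{ERS, Znam} for explicit values and \cite{HLQX} for a recent generalization to cliques.

In the two regimes of Theorem \ref{thm:ER}, the ratio $kF(n,k)/n^2$ has the different limits $\frac12$ and $1$. This leaves the transition between them.

\begin{problem}[cf.\ \cite{ER, ERS}]\label{prob:window}
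For fixed $c>1$ and $k=(c+o(1))\sqrt n$, find the asymptotic value of $F(n,k)$.
\end{problem}

To our knowledge, the answer was not known for any $c>1$. We give it for all of them. Put
\[
c_1:=2\cos\frac{2\pi}{9}\approx1.532,\qquad c_2:=\sqrt{\frac{27}{11}}\approx1.567,
\]
so that $c_1$ is the largest root of $c^3-3c+1$. For $c>1$, let $\rho=\rho(c)$ be the unique solution of $(c+\rho)(c-\rho)^2=c^3-c$ in $(0,c)$. Define
\[
\gamma(c):=
\begin{cases}
1 & \text{if } 1<c\le c_1,\\[2pt]
c-\rho\,(c-\rho)^2 & \text{if } c_1\le c\le c_2,\\[2pt]
c-\frac{4}{27}c^3 & \text{if } c_2\le c\le\sqrt3,\\[2pt]
\frac2c-\frac1{c^3} & \text{if } c\ge\sqrt3.
\end{cases}
\]
The formulas agree at the endpoints, and $\gamma$ is continuous.

\begin{theorem}\label{thm:main}
For every fixed $c>1$ and $k=(c+o(1))\sqrt n$,
\[
F(n,k)=\left(\frac{\gamma(c)}{2}+o(1)\right)n^{3/2}.
\]
\end{theorem}

For example, when $c=2$ the constant is $\frac7{16}$, while Theorem \ref{thm:ER} gives the lower bound $\frac14$. A polarity graph has about $\frac12n^{3/2}$ edges and maximum degree about $\sqrt n$. One might expect that any relaxation of the degree bound allows a sparser graph, but there is a threshold.

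\begin{corollary}\label{cor:plateau}
Let $c>1$ and $k=(c+o(1))\sqrt n$. Then $F(n,k)=(\frac12+o(1))n^{3/2}$ if and only if $c\le2\cos(2\pi/9)$.
\end{corollary}

We prove the lower bound of Theorem \ref{thm:main} in Section \ref{section:lower}.

\subsection{Seeds and projective planes}

The upper bound uses an idea from recent work of Kumar, Mohar and Pragada \cite{KMP} on the edge version of the degree-diameter problem. They start from one finite graph and form its Kronecker products with looped polarity graphs. Since any two lines of a plane meet, common neighbours survive in the product, and a single good example yields an asymptotic bound. Products of this kind also appear in work of Delorme \cite{Delorme} and of Isham, Lakhotia, Monroe and Petrini \cite{ILMP} on graphs of large order.

We call the starting graph a \emph{seed}. For us this is a finite graph, with loops allowed, in which any two vertices, distinct or not, have a common neighbour. The seeds in \cite{KMP} are particular distance-regular graphs. We need a continuum of irregular examples, and we obtain them from the following fractional objects.

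A \emph{template} consists of a finite set $T$ of \emph{types}, weights $w_a>0$ $(a\in T)$ with sum $1$, and a symmetric non-negative matrix $(W_{ab})_{a,b\in T}$ such that
\begin{equation}\label{eq:template}
\sum_{z\in T}w_zW_{az}W_{zb}\ge1\qquad\text{for all }a,b\in T.
\end{equation}
The \emph{degree} of a type $a$ is $d_a:=\sum_z w_zW_{az}$. Put $d_{\max}:=\max_a d_a$ and $\bar d:=\sum_a w_ad_a$. Informally, there are $w_an$ vertices of type $a$, and the edge density between types $a$ and $b$ is $W_{ab}/\sqrt n$. Then \eqref{eq:template} says that pairs have at least one common neighbour on average. We show that this average condition suffices.

\begin{theorem}\label{thm:template}
For every template, every $\varepsilon>0$ and all sufficiently large $n$, there is a graph of order $n$ and diameter at most two with maximum degree at most $(d_{\max}+\varepsilon)\sqrt n$ and at most $\frac12(\bar d+\varepsilon)n^{3/2}$ edges.
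\end{theorem}

The proof also uses Wilson's cyclotomic method for difference families \cite{Wilson}. In Section \ref{section:upper} we prove Theorem \ref{thm:template} and deduce the upper bound of Theorem \ref{thm:main} from a template with two types.

Cames van Batenburg and Korsky \cite{CK} recently showed that the Moore bound is asymptotically attained for every fixed diameter. Hence the following question, which we do not settle, is meaningful for every $c>1$.

\begin{problem}
Let $t\ge3$. What is the asymptotic minimum size of a graph of order $n$ with diameter at most $t$ and maximum degree at most $cn^{1/t}$?
\end{problem}

\section{Proof of the lower bound in Theorem \ref{thm:main}}\label{section:lower}

We begin with some algebra that is needed for both bounds. For $c>1$, let
\[
P(s):=(c+s)(c-s)^2-c^3+c=s^3-cs^2-c^2s+c.
\]
We have $P'(s)=(3s+c)(s-c)<0$ on $(0,c)$ and $P(0)>0>P(c)$. So $\rho$ is indeed the only root of $P$ in $(0,c)$. Moreover,
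\begin{equation}\label{eq:P_values}
P(c-1)=-(c^3-3c+1),\qquad P(c/3)=c-\tfrac{11}{27}c^3,\qquad P(1/c)=c^{-3}-c^{-1}<0.
\end{equation}
For $c\ge c_1$, define
\[
x:=\begin{cases}\rho & \text{if } c_1\le c\le c_2,\\ c/3 & \text{if } c_2\le c\le\sqrt3,\\ 1/c & \text{if } c\ge\sqrt3,\end{cases}
\]
and
\[
y:=c-x,\qquad \ell:=\frac1x-y,\qquad \mu_0:=c-xy^2,\qquad \omega_0:=x^2(1-\ell^2).
\]
Thus $\mu_0=\gamma(c)$. Finally, put
\begin{align*}
\Psi(\mu,\omega)&:=(c^3-3c+\mu)\,\omega+c(\mu^2-1) && (c>1),\\
\Phi(\mu,\omega)&:=y(y-2x)(1+\omega)+2x^2y\mu+x^2y^2-(c-\mu)(y-x+\mu) && (c\ge c_1).
\end{align*}

\begin{lemma}\label{lemma:algebra}
For $c\ge c_1$, the following hold.
\begin{enumerate}[$(i)$]
\item $\rho\le x\le1/c$. If $c\le c_2$ then $y\le2x$, and if $c\ge\sqrt3$ then $y\ge2x$.
\item $1/c\le\ell<1$, and hence $\omega_0>0$.
\item $\mu_0\le1$, with equality only for $c=c_1$.
\item $\Psi(\mu_0,\omega_0)=-\omega_0P(x)$ and $\Phi(\mu_0,\omega_0)=0$.
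\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:P_values}, we have $\rho<1/c$, and $\rho\ge c/3$ holds exactly when $c\le c_2$. Since $y-2x=c-3x$, this gives $(i)$. Also by \eqref{eq:P_values}, $\rho\le c-1$, with equality only for $c=c_1$. Together with the explicit values of $x$ for $c\ge c_2$, this shows that $y\ge1$, with equality only for $c=c_1$.

Next,
\begin{equation}\label{eq:ell}
c\ell-1=y\left(\frac1x-c\right)=y(\ell-x),
\end{equation}
so $\ell\ge1/c$. If $c\ge\sqrt3$, then $\ell=1/c<1$. Otherwise $x\ge c/3>\frac12$ and $y\ge1$, and again $\ell<1$. This proves $(ii)$.

We have
\[
\mu_0-1=(1-y)(x-1+xy),\qquad \mu_0+1=(1+y)(x+1-xy),\qquad \omega_0=x^2-(1-xy)^2.
\]
Therefore $\mu_0^2-1=(1-y^2)\omega_0$, which proves $(iii)$. It also gives
\[
\Psi(\mu_0,\omega_0)=\omega_0\left(c^3-c-(c+x)y^2\right)=-\omega_0P(x).
\]
Finally, $1+\omega_0=x(x+2y-xy^2)$, and so
\[
\frac{\Phi(\mu_0,\omega_0)}{xy}=(y-2x)(x+2y-xy^2)+2x(x+y-xy^2)+xy-y(2y-xy^2)=0.\qedhere
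\]
\end{proof}

The next lemma is the combinatorial part of the lower bound. It constrains the first two moments of the degree sequence.

\begin{lemma}\label{lemma:moments}
Let $c>1$. Consider a sequence of graphs $G$ of order $n\to\infty$, with diameter at most two and $\Delta(G)\le(c+o(1))\sqrt n$, such that
\[
\frac1{n^{3/2}}\sum_{v}\deg(v)\to\mu\qquad\text{and}\qquad\frac1{n^2}\sum_v\deg(v)^2\to1+\omega.
\]
Then the following hold.
\begin{enumerate}[$(i)$]
\item $\mu\ge1/c$ and $0\le\omega\le(c+1/c)\mu-2$.
\item $\Psi(\mu,\omega)\ge0$.
\item If $c\ge c_1$, then $\Phi(\mu,\omega)\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A$ be the adjacency matrix of $G$, let $J$ be the all-ones matrix, and let $\one$ be the all-ones vector. We use the inner product $\langle u,u'\rangle:=\frac1n\sum_v u_vu'_v$. Choose $c_n\to c$ with $\Delta(G)\le c_n\sqrt n$, and define
\[
W:=\frac{A}{\sqrt n},\qquad N:=\frac{A^2+A-J}{n},\qquad d:=W\one,\qquad f:=c_n\one-d,\qquad \chi:=N\one.
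\]
Since $G$ has diameter at most two, all entries of $N$ are non-negative. Hence $d$, $f$ and $\chi$ are non-negative vectors.

Write $\approx$ for equality up to $o(1)$, uniformly in the coordinates in the case of vectors. The row sums of $W$ are bounded and those of $A/n$ tend to $0$. So for every bounded vector $u$,
\begin{equation}\label{eq:N}
Nu\approx W^2u-\langle\one,u\rangle\one.
\end{equation}
In particular, $\chi\approx W^2\one-\one$. Put $m_j:=\langle\one,W^j\one\rangle$. These numbers are bounded for each $j$, and $m_1\approx\mu$, $m_2\approx1+\omega$.

First, $\omega\approx\langle\one,\chi\rangle\ge0$. Coordinatewise, we have $c_nd\ge Wd\approx\one+\chi\ge\one$. So every coordinate of $d$ is at least $1/c-o(1)$, and $\mu\ge1/c$. It also follows that
\[
-o(1)\le\langle f,\,d-c^{-1}\one\rangle\approx(c+1/c)\mu-2-\omega.
\]
This proves $(i)$.

For $(ii)$, we use \eqref{eq:N} and the symmetry of $W$ to evaluate four non-negative quantities:
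\begin{align*}
\langle\chi,W\chi\rangle&\approx m_5-2m_3+\mu,\\
\langle f,N\chi\rangle&\approx-m_5+cm_4+m_3-c(1+\omega)-(c-\mu)\omega,\\
\langle f,Nd\rangle&\approx-m_4+cm_3-(c-\mu)\mu,\\
\langle f,N\one\rangle&\approx-m_3+c\omega+\mu.
\end{align*}
Add them with the positive weights $1$, $1$, $c$ and $c^2-1$. The terms $m_5$, $m_4$ and $m_3$ cancel, and what remains is $\Psi(\mu,\omega)$.

For $(iii)$, let $g:=2y\one-f$. As $x\le1/c<c/2$, we have $2y>c$, so $g$ is non-negative for large $n$. Then $\langle f,Ng\rangle\ge0$, and \eqref{eq:N} gives
\begin{equation}\label{eq:fg_lower}
\langle Wf,Wg\rangle\ge(c-\mu)(y-x+\mu)-o(1).
\end{equation}
On the other hand, $Wg=2yd-Wf$. For all real $s$ and $D$,
\[
s(2yD-s)\le y^2(D-x)^2+2xys,
\]
because the difference of the two sides is $(s-y(D-x))^2$. Apply this with $s=(Wf)_v$ and $D=d_v$, and average over $v$. Since $\langle\one,Wf\rangle=\langle d,f\rangle\approx c\mu-(1+\omega)$, we obtain
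\begin{align*}
\langle Wf,Wg\rangle&\le y^2(1+\omega-2x\mu+x^2)+2xy(c\mu-1-\omega)+o(1)\\
&=y(y-2x)(1+\omega)+2x^2y\mu+x^2y^2+o(1).
\end{align*}
Comparing this with \eqref{eq:fg_lower} proves $(iii)$.
\end{proof}

We now eliminate $\omega$.

\begin{lemma}\label{lemma:lower}
In the setting of Lemma \ref{lemma:moments}, we have $\mu\ge\gamma(c)$.
\end{lemma}

\begin{proof}
Suppose that $\mu<\gamma(c)$. If $c\le c_1$, then $0<\mu<1$ and $c^3-3c+\mu<c^3-3c+1\le0$. Since $\omega\ge0$, this gives $\Psi(\mu,\omega)<0$, a contradiction.

So let $c>c_1$, in which case $\mu<\mu_0$. We claim that
\begin{equation}\label{eq:sign}
(y-2x)(\omega-\omega_0)\le0.
\end{equation}
If $c_2\le c\le\sqrt3$, then $y=2x$ and the claim is trivial. If $c\ge\sqrt3$, then $y\ge2x$, and Lemma \ref{lemma:moments}$(i)$ gives
\[
\omega<(c+1/c)\mu_0-2=c^{-2}-c^{-4}=\omega_0.
\]
If $c\le c_2$, then $y\le2x$ and $P(x)=0$. By Lemma \ref{lemma:algebra}, $\Psi(\mu_0,\omega_0)=0$, and therefore
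\[
c^3-3c+\mu_0=\frac{c(1-\mu_0^2)}{\omega_0}\ge0.
\]
Were $\omega\le\omega_0$, we would get $\Psi(\mu,\omega)<\Psi(\mu_0,\omega)\le\Psi(\mu_0,\omega_0)=0$, contrary to Lemma \ref{lemma:moments}$(ii)$. Thus $\omega>\omega_0$, and \eqref{eq:sign} holds in this case too.

The derivative of $\Phi$ with respect to $\mu$ is $2x^2y+2(\mu-x)$, which is positive for $\mu\ge x$. As $x\le1/c\le\mu<\mu_0$, it follows from \eqref{eq:sign} that
\[
\Phi(\mu,\omega)\le\Phi(\mu,\omega_0)<\Phi(\mu_0,\omega_0)=0.
\]
This contradicts Lemma \ref{lemma:moments}$(iii)$.
\end{proof}

Now take graphs attaining $F(n,k)$. Pass to a subsequence along which $F(n,k)/n^{3/2}$ tends to its lower limit and both limits in Lemma \ref{lemma:moments} exist. Lemma \ref{lemma:lower} then gives the lower bound in Theorem \ref{thm:main}.

\section{Constructions attaining the bound}\label{section:upper}

\subsection{Templates with two types}

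\begin{lemma}\label{lemma:two_types}
For every $c\ge c_1$, there is a template with $d_{\max}=c$ and $\bar d=\gamma(c)$.
\end{lemma}

\begin{proof}
We use the notation of Section \ref{section:lower}. Let $\delta:=c-\ell>0$, and note that
\[
\delta=x+2y-\frac1x=x(1-\ell^2)+xy^2\qquad\text{and}\qquad c\delta-y^2=-\frac{P(x)}{x}.
\]
Take $T=\{1,2\}$ and
\[
w_1:=\frac{x(1-\ell^2)}{\delta},\quad w_2:=\frac{xy^2}{\delta},\quad W_{11}:=-\frac{P(x)}{\omega_0},\quad W_{12}=W_{21}:=\frac1x,\quad W_{22}:=\frac{1-cx}{x^2y}.
\]
By Lemma \ref{lemma:algebra}, the weights are positive and the matrix is non-negative. The weights sum to $1$. Using \eqref{eq:ell}, we find
\[
w_1W_{11}=c-\frac{y^2}{\delta},\qquad w_2W_{12}=\frac{y^2}{\delta},\qquad w_1W_{21}=\frac{1-\ell^2}{\delta},\qquad w_2W_{22}=\frac{c\ell-1}{\delta}=\frac{y(\ell-x)}{\delta}.
\]
Hence $d_1=c$, $d_2=\ell<c$ and $\bar d=c-w_2\delta=\gamma(c)$.

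It remains to check \eqref{eq:template}. Denote its left side by $Q_{ab}$. For both types $a$, we have
\begin{equation}\label{eq:second_column}
\delta\,w_2W_{a2}=y(d_a-x).
\end{equation}
Since $d_1-x=y$ and $d_2-x=y-\delta$, it follows that
\begin{equation}\label{eq:constant}
\sum_zw_zW_{az}(d_z-x)=yd_a-\delta\,w_2W_{a2}=xy.
\end{equation}
By \eqref{eq:second_column} and \eqref{eq:constant}, $Q_{a2}=xy^2/(\delta w_2)=1$ for $a=1,2$. By \eqref{eq:constant} again,
\[
w_1Q_{11}+w_2Q_{12}=\sum_zw_zW_{1z}d_z=xy+xc=1+x\delta>1,
\]
and so $Q_{11}>1$.
\end{proof}

\subsection{From templates to seeds}

For a prime $q$, let $\PG(2,q)$ be the set of the $q^2+q+1$ one-dimensional subspaces of $\F_q^3$, called points. For a point $\alpha$, let $\alpha^\perp$ be the set of points orthogonal to $\alpha$ under the standard bilinear form. We use three standard facts: $|\alpha^\perp|=q+1$; the relation $\beta\in\alpha^\perp$ is symmetric; and $\alpha^\perp\cap\beta^\perp\neq\emptyset$ for all $\alpha,\beta$. In a graph with loops, the degree of a vertex is its number of neighbours, so a loop counts once.

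We also need the following result.

\begin{theorem}[Wilson \cite{Wilson}]\label{thm:Wilson}
Let $e$ and $s$ be positive integers, and let $r\equiv1\pmod e$ be a prime that is sufficiently large in terms of $e$ and $s$. For $1\le i<j\le s$, let $D_{ij}$ be any coset of the subgroup of index $e$ in $\F_r^*$. Then there are $\eta_1,\dots,\eta_s\in\F_r$ with $\eta_j-\eta_i\in D_{ij}$ for all $i<j$.
\end{theorem}

\begin{lemma}\label{lemma:seed}
For every template and every $\varepsilon>0$, there is a seed $S$ with maximum degree at most $(d_{\max}+\varepsilon)\sqrt{|V(S)|}$ and average degree at most $(\bar d+\varepsilon)\sqrt{|V(S)|}$.
\end{lemma}

In \eqref{eq:template}, several types $z$ share the task of providing common neighbours, and their contributions must not overlap much. We arrange this by giving the vertices colours. The colours of a pair will decide which type provides its common neighbour.

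\begin{proof}
Increase all entries $W_{ab}$ slightly, so that they are positive and \eqref{eq:template} is strict, and then pass to nearby rational values. In this way we may assume that all $w_a$ and $W_{ab}$ are positive rationals. Choose positive integers $K$ and $m$ such that all the numbers
\[
h_{ab}:=K/W_{ab}\qquad\text{and}\qquad t^z_{ab}:=m\,w_zW_{az}W_{zb}
\]
are integers. By \eqref{eq:template}, $\sum_zt^z_{ab}\ge m$. So there are maps $\sigma^z_{ab}=\sigma^z_{ba}\colon[t^z_{ab}]\to\Z_m$, with images $I^z_{ab}$, such that
\begin{equation}\label{eq:cover}
\bigcup_{z\in T}I^z_{ab}=\Z_m\qquad\text{for all }a,b\in T.
\end{equation}

Fix a large prime $p$. The elements of $U:=[p+1]\times T$ are called \emph{slots}, and slots $(i,a)$ and $(j,b)$ are \emph{separated} if $i\neq j$. A \emph{colour} is a function $U\to\Z_m$. Let $C$ be the set of colours.

\medskip
\noindent\emph{Patterns.} A \emph{pattern of type $z$} consists of the following data:
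\begin{itemize}
\item a colour $\kappa_i$ for each $i\in[p+1]$;
\item a colour $\tau_u$ and an integer $\lambda_u\in[h_{az}]$ for each slot $u=(i,a)$;
\item an integer $\nu_{uv}\in[t^z_{ab}]$ for each unordered pair of separated slots $u=(i,a)$ and $v=(j,b)$.
\end{itemize}
These are subject only to the conditions
\begin{equation}\label{eq:pattern}
\tau_u(v)+\tau_v(u)=\sigma^z_{ab}(\nu_{uv})
\end{equation}
for all such pairs. The \emph{entry} of the pattern in slot $u=(i,a)$ is $(\kappa_i,\tau_u,\lambda_u)$. Its first component does not depend on $a$.

Conditions \eqref{eq:pattern} for different pairs $\{u,v\}$ involve disjoint sets of variables. In a uniformly random solution of one condition, each of $\tau_u(v)$ and $\tau_v(u)$ is uniformly distributed. Consequently, a uniformly random pattern of type $z$ has two properties. Its entry in slot $(i,a)$ is uniform on $C\times C\times[h_{az}]$. For separated $u=(i,a)$ and $v=(j,b)$, the triple formed by the two entries and $\nu_{uv}$ is uniform among the triples that satisfy \eqref{eq:pattern} for $\{u,v\}$. We call these triples \emph{admissible}. Their number is
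\[
|C|^4h_{az}h_{bz}\,\frac{t^z_{ab}}{m}=|C|^4K^2w_z,
\]
which does not depend on $u$ and $v$. So there is a positive integer $e_z$ such that, for every separated pair, each admissible triple occurs in exactly $e_z$ patterns of type $z$. There are $e_z|C|^4K^2w_z$ patterns of type $z$ in total.

\medskip
\noindent\emph{Records.} Let $r\equiv1\pmod{\prod_ze_z}$ be a large prime, which exists by Dirichlet's theorem. In the rest of this proof, $o(1)$ refers to $r\to\infty$ with all earlier choices fixed. Let $D_z$ be the subgroup of index $e_z$ in $\F_r^*$, and order the slots linearly.

For each separated pair $u<v$ and each admissible triple, assign the $e_z$ cosets of $D_z$ bijectively to the $e_z$ patterns of type $z$ containing that triple. By Theorem \ref{thm:Wilson}, each pattern $\pi$ has a vector $\eta^\pi\in\F_r^U$ such that, for every separated pair $u<v$, the difference $\eta^\pi_v-\eta^\pi_u$ lies in the coset assigned to $\pi$ for that pair.

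A \emph{record of type $z$} is a triple $(\pi,\theta,\theta')$, where $\pi$ is a pattern of type $z$, $\theta\in D_z\cup\{0\}$ and $\theta'\in\F_r$. Its \emph{value} in slot $u=(i,a)$ is
\[
(\kappa_i,\ \tau_u,\ \lambda_u,\ \theta\eta^\pi_u+\theta')\in C\times C\times[h_{az}]\times\F_r.
\]
Let $Y_z$ be the set of records of type $z$, and let $Y$ be the disjoint union of the sets $Y_z$. Then
\begin{equation}\label{eq:records}
|Y_z|=(1+o(1))|C|^4K^2r^2w_z\qquad\text{and}\qquad\sqrt{|Y|}=(1+o(1))|C|^2Kr.
\end{equation}
The records have the following properties.
\begin{enumerate}[(a)]
\item Each possible value in slot $(i,a)$ is taken by exactly $|Y_z|/(|C|^2h_{az}r)$ records of type $z$.
\item Let $u=(i,a)$ and $v=(j,b)$ be separated. Prescribe values in these two slots whose second components $\tau_u,\tau_v$ satisfy $\tau_u(v)+\tau_v(u)\in I^z_{ab}$. Then some record of type $z$ takes both values.
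\end{enumerate}
Property (a) holds because the entries are equidistributed and $\theta'$ is free. For (b), assume $u<v$ and choose $\nu_{uv}$ so that the prescribed entries form an admissible triple with it. Let $\phi_u,\phi_v\in\F_r$ be the prescribed fourth components. If $\phi_u=\phi_v$, take any pattern $\pi$ containing the triple, and take $\theta=0$. Otherwise, take the pattern $\pi$ containing the triple whose assigned coset contains $\phi_v-\phi_u$, and put
\[
\theta:=\frac{\phi_v-\phi_u}{\eta^\pi_v-\eta^\pi_u}\in D_z.
\]
In both cases, $\theta':=\phi_u-\theta\eta^\pi_u$ completes the required record.

\medskip
\noindent\emph{The graph.} For each $\alpha\in\PG(2,p)$, fix a bijection $\iota_\alpha\colon\alpha^\perp\to[p+1]$. Define a graph $S_0$ on $\PG(2,p)\times Y$ as follows. Let $R\in Y_a$ and $R'\in Y_z$, and let $\beta\in\alpha^\perp$. If $R$ has value $(\kappa,\tau,\lambda,\phi)$ in slot $(\iota_\alpha(\beta),z)$, then $(\alpha,R)$ is adjacent to $(\beta,R')$ exactly when $R'$ has value $(\tau,\kappa,\lambda,\phi)$ in slot $(\iota_\beta(\alpha),a)$. There are no other edges. The rule is symmetric, since $h_{az}=h_{za}$. By (a) and \eqref{eq:records}, a vertex whose record has type $a$ has degree
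\begin{equation}\label{eq:seed_degree}
(p+1)\sum_z\frac{|Y_z|}{|C|^2h_{az}r}=(1+o(1))(p+1)\,d_a\sqrt{|Y|}.
\end{equation}

We claim that $(\alpha,R)$ and $(\alpha',R')$ have a common neighbour whenever $\alpha\neq\alpha'$. Let $R$ and $R'$ have types $a$ and $b$, and choose $\beta\in\alpha^\perp\cap\alpha'^\perp$. The slots
\[
u:=(\iota_\beta(\alpha),a)\qquad\text{and}\qquad v:=(\iota_\beta(\alpha'),b)
\]
are separated. Let $\kappa$ be the colour $\kappa_{\iota_\alpha(\beta)}$ of $R$, and let $\kappa'$ be the colour $\kappa_{\iota_{\alpha'}(\beta)}$ of $R'$. By \eqref{eq:cover}, there is a type $z$ with $\kappa(v)+\kappa'(u)\in I^z_{ab}$. The value of $R$ in slot $(\iota_\alpha(\beta),z)$ has the form $(\kappa,\tau,\lambda,\phi)$, and that of $R'$ in slot $(\iota_{\alpha'}(\beta),z)$ has the form $(\kappa',\tau',\lambda',\phi')$. By (b), some $R''\in Y_z$ has value $(\tau,\kappa,\lambda,\phi)$ in slot $u$ and value $(\tau',\kappa',\lambda',\phi')$ in slot $v$. Then $(\beta,R'')$ is a common neighbour, as claimed.

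It remains to treat pairs inside a set $\{\alpha\}\times Y$. Write the vertices of this set, row by row, into an array with $\lceil\sqrt{|Y|}\rceil$ columns. Join any two of them in the same row or column, and add all loops. At most one row is incomplete, so any two of these vertices now have a common neighbour. Doing this for every $\alpha$ turns $S_0$ into a seed $S$ and raises each degree by at most $2\lceil\sqrt{|Y|}\rceil$.

We have $|V(S)|=(p^2+p+1)|Y|$. By \eqref{eq:records} and \eqref{eq:seed_degree}, the vertices of type $a$ form a proportion $w_a+o(1)$ of $V(S)$ and have degree at most
\[
\left(d_a+\frac{d_a+2}{p}+o(1)\right)\sqrt{|V(S)|}.
\]
Taking first $p$ and then $r$ large enough proves the lemma.
\end{proof}

\subsection{Graphs of every large order}

We now apply the product construction of \cite{KMP} to a seed.

\begin{lemma}\label{lemma:product}
Let $S$ be a seed of order $s$, maximum degree $\Delta$ and average degree $D$. As $n\to\infty$, there are simple graphs of order $n$ and diameter at most two with maximum degree at most $(\Delta/\sqrt s+o(1))\sqrt n$ and average degree at most $(D/\sqrt s+o(1))\sqrt n$.
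\end{lemma}

\begin{proof}
Let $q$ be the largest prime with $n_0:=s(q^2+q+1)\le n$. By the Prime Number Theorem, $q=(1-o(1))\sqrt{n/s}$ and $n-n_0=o(n)$. On $V(S)\times\PG(2,q)$, join $(u,\alpha)$ to $(v,\beta)$ when $uv\in E(S)$ and $\beta\in\alpha^\perp$. The vertex $(u,\alpha)$ has degree $(q+1)\deg_S(u)$. Any two vertices $(u,\alpha)$ and $(u',\alpha')$ have a common neighbour $(v,\beta)$: take a common neighbour $v$ of $u,u'$ and a point $\beta\in\alpha^\perp\cap\alpha'^\perp$.

To reach order $n$, put $j:=\lceil(n-n_0)/(sq)\rceil=o(q)$. Let $X$ be the set of the $jq$ points spanned by the vectors $(1,\xi,\xi^2+i)$ with $\xi\in\F_q$ and $0\le i<j$. Each set $\alpha^\perp$ contains at most two of these points for each $i$, so $|\alpha^\perp\cap X|\le2j$. Duplicate any $n-n_0$ vertices of $V(S)\times X$, two vertices of the new graph being adjacent when their originals are. Any two vertices still have a common neighbour, and a vertex over $u\in V(S)$ has degree at most $(q+1+2j)\deg_S(u)$. This gives the bound on the maximum degree. It also gives the bound on the average degree, since only $o(n)$ vertices were added.

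Finally, delete all loops. If a common neighbour of two distinct vertices is one of the two, then they are adjacent. So the diameter is at most two.
\end{proof}

Lemmas \ref{lemma:seed} and \ref{lemma:product} together prove Theorem \ref{thm:template}.

We can now prove the upper bound in Theorem \ref{thm:main}. Let $k=(c+o(1))\sqrt n$. If $1<c\le c_1$, apply Lemma \ref{lemma:product} to the seed consisting of one vertex with a loop. This gives $F(n,k)\le(\frac12+o(1))n^{3/2}$. If $c>c_1$, choose $c_1\le c'<c$ and $0<\varepsilon<c-c'$. Theorem \ref{thm:template}, applied to the template of Lemma \ref{lemma:two_types} for $c'$, gives
\[
F(n,k)\le\tfrac12\left(\gamma(c')+\varepsilon\right)n^{3/2}
\]
for all large $n$. Letting $c'\to c$ and using the continuity of $\gamma$ completes the proof of Theorem \ref{thm:main}. Corollary \ref{cor:plateau} follows, because $\gamma(c)<1$ for $c>c_1$ by Lemma \ref{lemma:algebra}$(iii)$.

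\end{document}
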